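# A short proof of validity for a bootstrapped test of covariance stationarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof that the max-correlation difference test of Hill and Li (2025) has asymptotically exact size and is consistent. One Lindeberg argument covers the statistic and its bootstrap version, under both mixing and physical dependence. We use no high dimensional central limit theorem, no big and small blocks, and no limit theory conditional on the data. All lags up to $T-1$ are allowed, and the assumption on the bootstrap covariance function is not needed. For Walsh and composite Haar functions, exact size holds over the full original range of systematic samples. The printed theorem needs three amendments, concerning the bootstrap centering, general bases, and extremely many systematic samples. A counterexample accompanies each.

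## 1. Introduction

Let $X_1,\dots,X_T$ be a zero mean time series, which need not be linear or strictly stationary. We wish to decide whether its autocovariances depend on time. Jin, Wang and Wang (2015) approach this by correlating the products $X_tX_{t+h}$ with Walsh functions. Hill and Li (2025) [HL] admit other $\{-1,1\}$-valued orthonormal systems $B_k$, maximize over the lag $h$ and counter $k$, and obtain a p-value from the block multiplier bootstrap of Shao (2011). Their main result, Theorem 4.1, states that the rejection probability tends to the nominal level under the null and to one under the alternative. We write the hypotheses as

$$
\begin{aligned}
&H_0:\ E[X_tX_{t+h}]=\gamma_h\ \text{ for all } t \text{ and } h,\\
&H_1:\ \liminf_{T\to\infty}\Big|\frac1T\sum_{t=1}^{T-h}E[X_tX_{t+h}]B_k(t)\Big|>0\ \text{ for some fixed } h\ge0,\ k\ge1 .
\end{aligned}
$$

HL's alternative $E[X_tX_{t+h}]=\gamma_h+c_h(t/T)$ is a special case, since under their conditions the average tends to a nonzero basis coefficient of $c_h$.

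HL's is the only proof we know of. We compare with it as described in their main text, having not seen their supplement. It takes a high dimensional central limit theorem from Chang, Jiang and Shao (2023) under mixing, and another from Chang, Chen and Wu (2024) under physical dependence. Each feeds its own chain of lemmas. The conditional law of the bootstrap is then treated with the Gaussian comparisons of Chernozhukov, Chetverikov and Kato (2013, 2015).

Other limit theorems do not provide a shortcut. Jirak, Peer and Wu (2026) obtain sharp rates under physical dependence, but assume stationarity and control of dependence at a growing moment order. Xiao and Wu (2011) treat maxima of autocovariances of a stationary series, for lags of order $T^c$ with $c<1$. Long lags are a basic obstacle, because the memory of $X_tX_{t+h}$ grows with $h$.

Our proof rests on three observations.

1. A single innovation, or a single observation under mixing, has a small effect on all weighted autocovariances at once. The Doob martingale of the statistic therefore has small increments in the maximum norm.
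2. Up to a small error, the conditional covariances of this martingale are again weighted autocovariances and means. The same estimate shows that they are nearly constant, which is all that Lindeberg's method requires.
3. Given the multipliers, two bootstrap replicates form one more vector of weighted autocovariances. The Gaussian approximation for the statistic thus also validates the bootstrap.

The underlying tools have known sources. Lindeberg's method is applied to maxima of martingales by Belloni and Oliveira (2018). Bounding projections by resampling an innovation is due to Wu (2005), and Jirak, Peer and Wu (2026) use both this and replacement of the whole past. Our logistic test function is that of Chernozhukov, Chetverikov, Kato and Koike (2026). The use of two replicates goes back to Hoeffding (1952); see Bücher and Kojadinovic (2019).

We depart from HL's printed statement in three ways, each justified in Section 5.

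- HL present two centerings of the bootstrap as equivalent. Only the second gives the right size, and we use it.
- For bases other than Walsh and composite Haar, we need a slightly stronger bound on $\sum_tB_k(t)$. One extra logarithm suffices.
- Consistency cannot hold for a completely arbitrary number of systematic samples. With HL's block sizes we allow $e^{\sqrt T}$ of them.

Section 2 defines the statistic, and Sections 3 and 4 state the limit theory and the main theorem. Section 5 gives the counterexamples and Section 6 concludes. Proofs are in the Appendix.

For a vector or array, $|x|$ is the largest absolute entry and $|x|_r$ is the $l_r$ norm. We put $\|U\|_q=(E|U|^q)^{1/q}$. The constants $K$ and $c>0$ may change between lines. We write $u_T\prec v_T$ if $u_T=O(T^\varepsilon v_T)$ for every $\varepsilon>0$, uniformly in all indices and weights. If $U$ has $D$ entries, then

$$
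\|U\|_p\le D^{1/q}\max_a\|U_a\|_q\qquad(q\ge p). \tag{1.1}
$$

Hence a $\prec$ bound that holds in every $\mathcal L_q$ survives a maximum over polynomially many entries.

## 2. Max-correlation difference statistic

Let $\mathcal B_0=1,\mathcal B_1,\mathcal B_2,\dots$ be orthonormal $\{-1,1\}$-valued functions on $[0,1)$, and let $B_k(t)=\mathcal B_k((t-1)/T)$. For $0\le h\le\mathcal H_T\le T-1$ and $1\le k\le\mathcal K_T$, define

$$
\hat\gamma_h=\frac1T\sum_{t=1}^{T-h}X_tX_{t+h},\qquad
S(h,k)=\frac1{\sqrt T}\sum_{t=1}^{T-h}X_tX_{t+h}B_k(t).
$$

HL's statistic is $\mathcal M_T=|S|/\hat\gamma_0$. Under $H_0$ the vector $S$ has a small mean, because $B_k(t)$ need not sum to zero. We measure this by

$$
\nu_k=\frac1{\sqrt T}\sum_{t=1}^TB_k(t)\quad(1\le k\le\mathcal K_T),\qquad
\Lambda_T=\inf_{r\ge1}r|\nu|_r .
$$

We shall require $\Lambda_T\to0$. HL assume that $|\sum_tB_k(t)|=O(\eta(k))$ for an increasing function $\eta$, and that $\eta(\mathcal K_T)=o(\sqrt T)$. For their two systems this implies our condition.

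### 2.1. Walsh functions

Here $\eta(k)=k$. Let $N\le2\mathcal K_T$ be the least power of two above $\mathcal K_T$. The first $N$ Walsh functions are constant on each cell $[i/N,(i+1)/N)$. That cell contains $T/N+e_i$ grid points, with $|e_i|\le1$. Thus $\sqrt T\nu_k=\sum_ie_i\mathcal B_k(i/N)$, and Bessel's inequality gives $T|\nu|_2^2\le N\sum_ie_i^2\le N^2$. Therefore $\Lambda_T\le4\mathcal K_T/\sqrt T$.

### 2.2. Haar functions and other bases

The $k$th composite Haar function alternates in sign over $2^k$ equal cells, and $\eta(k)=2^k$. The same count gives $|\nu_k|\le2^k/\sqrt T$. Hence $\Lambda_T\le|\nu|_1\le2\eta(\mathcal K_T)/\sqrt T$.

For an arbitrary basis, the choice $r=1+\ln\mathcal K_T$ shows that $\eta(\mathcal K_T)(1+\ln\mathcal K_T)=o(\sqrt T)$ is sufficient.

## 3. Asymptotic theory

Put $Y_{t,h}=X_tX_{t+h}-E[X_tX_{t+h}]$ if $t+h\le T$, and $Y_{t,h}=0$ otherwise. To include linear terms, add a symbol $*$ to the set of lags and put $Y_{t,*}=X_t$. A *weighted sum* is a vector $W$ of dimension $D\le T^K$ with entries

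$$
W_a=\frac1{\sqrt T}\sum_{t=1}^Tw_{t,a}Y_{t,h(a)},\qquad h(a)\in\{*,0,\dots,T-1\}.
$$

The leading example is $\mathcal Z=S-ES$.

### 3.1. Mixing and physical dependence

The series may depend on $T$, provided the constants below do not.

**Assumption 1.** One of (a) and (a\*) holds throughout. The other parts are invoked as needed.

*a.* (*mixing*): The strong mixing coefficients satisfy $\alpha(l)\le K\exp(-cl^\theta)$ for some $\theta>0$.

*a\*.* (*physical dependence*): $X_t=g_t(\epsilon_t,\epsilon_{t-1},\dots)$ with iid $\epsilon_t$, and $\|X_t-X_t'(m)\|_8\le K(1+m)^{-1-\iota}$ for some $\iota\in(0,1/2)$. Here $X_t'(m)$ is obtained by replacing $\epsilon_{t-m}$ with an independent copy.

*b.* (*moments*): $\sup_{T,t}\|X_t\|_q<\infty$ for each $q$.

*c.* (*nondegeneracy*): $\liminf_TE[\mathcal Z(0,1)^2]>0$.

*d.* (*balance*): $\Lambda_T\to0$.

**Remark 1.** Parts (a) and (a\*) are HL's conditions. Their heterogeneity constants $d_t^{(p)}$ are understood to be bounded, as Hill (2026, Section 3.1) makes explicit. Part (b) follows from their tail bound, and (c) is their nondegeneracy condition at a single index.

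Under (a), take $\iota=1/4$ and $\mathcal F_j=\sigma(X_1,\dots,X_j)$, with $\mathcal F_0$ trivial. Under (a\*), take $\mathcal F_j=\sigma(\epsilon_i:i\le j)$. Write $E_j=E[\,\cdot\mid\mathcal F_j]$ and $\tau(u)=K(1+|u|)^{-1-\iota}$. Dependence enters only through the next lemma.

**Lemma 3.1.** *Let Assumption 1.b hold, and let $W$ be a weighted sum with nonrandom weights $|w|\le1$. Then:*

*(i) $|E[Y_{t,h}Y_{s,\tilde h}]|\le\tau(t-s)$ for all lags $h,\tilde h$, including $*$.*

*(ii) $\|E_0W\|_4\prec T^{-\iota}$, and $\|E_jW-E_iW\|_4\prec\sqrt{(j-i)/T}$ for $0\le i<j\le T$. In particular $\|W\|_4\prec1$.*

*(iii) The matrices $C_j=\operatorname{Cov}(W\mid\mathcal F_j)$ satisfy $\|C_j-EC_j\|_1\prec T^{-\iota}$ for $0\le j\le T$.*

### 3.2. Gaussian approximation

**Lemma 3.2.** *Let $G$ be any centered Gaussian vector. If all entries of $y$ and $\tilde y$ are at least $z_0>0$, then for every $r\ge1$,*

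$$
|P(G\le y)-P(G\le\tilde y)|\le2r|y-\tilde y|_r/z_0 ,
$$

*where vectors are compared entrywise.*

**Remark 2.** This is a variant of the inequality of Nazarov (2003), and we prove it by the monotonicity argument of Chernozhukov, Chetverikov and Kato (2015). For a common threshold it reduces, up to a constant, to the density bound of Vijaykumar (2026). The freedom to take $r=2$ lets us keep the full Walsh range $\mathcal K_T=o(\sqrt T)$.

**Lemma 3.3.** *Let Assumption 1.b hold. Let $W$ be a weighted sum whose weights are independent of $\mathcal F_T$ and satisfy $\|w\|_4\prec1$. Let $G$ be centered Gaussian, with*

$$
\liminf_TE[G_1^2]>0,\qquad\|\operatorname{Cov}(W\mid w)-\operatorname{Cov}(G)\|_1=O(T^{-c}).
$$

*If $\mu$ is nonrandom with $|\mu|\to0$, and $|R|=O_p(T^{-c})$, then*

$$
\sup_z\big|P(|W+\mu+R|\le z)-P(|G+\mu|\le z)\big|\to0 .
$$

*If also $\inf_{r\ge1}r|\mu|_r\to0$, then $G+\mu$ may be replaced by $G$.*

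Let $\Sigma=\operatorname{Cov}(\mathcal Z)$, and let $F_T$ be the distribution function of $|G|$ for $G\sim N(0,\Sigma)$.

**Theorem 3.4.** *Let Assumption 1.b,c hold, with $\mathcal H_T\le T-1$ and $\mathcal K_T=O(T^\kappa)$ for some finite $\kappa$. Then $\sup_z|P(|\mathcal Z|\le z)-F_T(z)|\to0$. Under $H_0$ and Assumption 1.d, the same holds with $|S|$ or $\gamma_0\mathcal M_T$ in place of $|\mathcal Z|$.*

**Remark 3.** HL's Theorems 3.2 and 3.3 express the null limit as $\gamma_0^{-1}\sup_{h,k}|\boldsymbol Z(h,k)|$, where the Gaussian process $\boldsymbol Z$ has the limiting covariances of $\mathcal Z$. For Riemann integrable $\mathcal B_k$ those statements also follow, without Assumption 1.d, but the limit is infinite.

Indeed, for fixed $u$ and $k$ we have $B_k(t)B_k(t+u)=1$ for all but $o(T)$ values of $t$. By Lemma 3.1(i), the $\boldsymbol Z(0,k)$ therefore share one positive variance. The same lemma and orthonormality give $\operatorname{Var}\sum_k\lambda_k\boldsymbol Z(0,k)\le K\sum_k\lambda_k^2$, so each row of their covariance matrix is square summable. Some infinite subfamily thus has all correlations at most $1/2$, and its supremum is almost surely infinite by Slepian's inequality. Applying Lemma 3.3 to any finite number of these coordinates gives $\mathcal M_T\to\infty$ in probability. This is why we approximate by $F_T$.

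## 4. Dependent wild bootstrap

Divide $\{1,\dots,T\}$ into consecutive blocks $\mathfrak B_1,\mathfrak B_2,\dots$ of length $b_T$, the last possibly shorter. Draw iid $N(0,1)$ variables $\xi_l$, independent of the series, and put $\varphi_t=\xi_l$ for $t\in\mathfrak B_l$. Define

$$
S^{(dw)}(h,k)=\frac1{\sqrt T}\sum_{t=1}^{T-h}\varphi_t\{X_tX_{t+h}-\hat\gamma_h\}B_k(t).
$$

This is the version displayed immediately after HL's equation (4.1). Let $S^{(1)},\dots,S^{(M)}$ be replicates with independent multipliers. The common factor $1/\hat\gamma_0$ cancels from the p-value, leaving

$$
\hat p=\frac1M\sum_{i=1}^MI\big(|S^{(i)}|\ge|S|\big).
$$

**Theorem 4.1.** *Let Assumption 1.a or 1.a\* hold, together with 1.b. Let $\mathcal H_T\le T-1$, $M=M_T\to\infty$, and $T^c\le b_T\le T^{1-c}$ for some $c>0$. Fix $\alpha\in(0,1)$.*

*a. Under $H_0$ and Assumption 1.c,d, if $\mathcal K_T=O(T^\kappa)$ for some finite $\kappa$, then $P(\hat p<\alpha)\to\alpha$.*

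*b. Under $H_1$, if $\mathcal H_T,\mathcal K_T\to\infty$ and $\ln\mathcal K_T=o(T/b_T)$, then $P(\hat p<\alpha)\to1$.*

**Remark 4.** The hypotheses compare as follows.

| | HL, Theorem 4.1 | Theorem 4.1 above |
|---|---|---|
| $\mathcal H_T$, mixing | $O(T^{1/9}(\ln T)^{1/3})$ | up to $T-1$ |
| $\mathcal H_T$, physical dependence | $O(T^{1-c}/b_T)$ | up to $T-1$ |
| upper bound on $b_T$ | $o(T^{1/2-c})$ | $T^{1-c}$ |
| bootstrap covariances | their Assumption 2.a | no assumption |
| size, Walsh or Haar | $\eta(\mathcal K_T)=o(\sqrt T)$ | the same |
| size, other bases | $\eta(\mathcal K_T)=o(\sqrt T)$ | $\Lambda_T\to0$ (Example 5.2) |
| power | any $\mathcal K_T$ | $\ln\mathcal K_T=o(T/b_T)$ (Example 5.3) |

In part (b), only distinct vectors $(B_k(t))_{t\le T}$ count towards $\mathcal K_T$. For composite Haar functions there are at most $T$ of them, since the vector depends only on $2^{k-1}$ modulo $T$. The same bound holds for Walsh functions when $T$ is a power of two. In these cases $\mathcal K_T$ is unrestricted.

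**Remark 5.** Like HL, we work with a known zero mean. Replacing $X_t$ by $X_t-\bar X$ changes each product by $\bar X^2-\bar X(X_t+X_{t+h})$. By Lemma 3.1(ii) with lag $*$, and with $\mathcal K_T$ polynomial, the vectors $S$ and $S^{(dw)}$ change by $O_p(T^{-1/4})$. The term $R$ in Lemma 3.3 absorbs this. The proof of part (b) applies directly to the demeaned data.

## 5. Counterexamples

Nothing in this section is used in the proofs.

**Example 5.1 (Centering).** HL's equation (4.1) centers $X_tX_{t+h}B_k(t)$, rather than $X_tX_{t+h}$, at its sample mean. Take Walsh or Haar functions under the conditions of Theorem 4.1.a. At $(h,k)=(0,1)$, that bootstrap vector equals

$$
\gamma_0T^{-1/2}\sum_t\varphi_tB_1(t)+O_p(1).
$$

Since $B_1$ is constant on all blocks but one, the leading term is normal with variance asymptotic to $\gamma_0^2b_T$. As $\|S\|_4\prec1$, the p-value tends to one and the size tends to zero.

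The same nonzero block means force HL's quantity $s_T^2(0,1;0,1)$ to diverge. Their Assumption 2.a(ii), which requires it to converge, therefore fails for these bases. Under $H_1$ the block means cause a divergence with either centering. We thus read their theorem with the second centering and without that assumption.

**Example 5.2 (Balance).** Redefine every Walsh function to equal $+1$ at its jump points. This is still a complete orthonormal basis with $\eta(k)=k$. Let the $X_t$ be iid $N(0,1)$, let $T$ run through the powers of two, and take

$$
\mathcal H_T=\lfloor\ln T\rfloor,\qquad
\mathcal K_T=\lfloor\sqrt T(\ln T)^{-1/4}\rfloor,\qquad
z_T=2\sqrt{\ln\mathcal K_T}.
$$

All jumps lie on the grid, so $\sqrt T\nu_k=2\lceil k/2\rceil$. Up to an entrywise error $O(T^{-1/2})$, $\Sigma$ is diagonal, with variances 2 at lag zero and 1 elsewhere. The correctly centered block covariances equal $\Sigma$, so they converge at the polynomial rate that HL ask for.

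A union bound gives $F_T(z_T)\to1$. By (A.6), which does not use Assumption 1.d, the test rejects whenever $|S|>z_T$, except on an event of vanishing probability.

Now apply Lemma 3.3 to the coordinates $(0,k)$ with $k>\mathcal K_T/2$, taking $\mu_k=\nu_k$ and iid $N(0,2)$ entries for $G$. Their maximum is $z_T+O_p(\ln\ln T/\sqrt{\ln T})$, while each shift is eventually at least $(\ln T)^{-1/4}/3$. Thus $P(|S|>z_T)\to1$. The size tends to one, although $\eta(\mathcal K_T)=o(\sqrt T)$.

**Example 5.3 (Too many systematic samples).** List all finite sign patterns by increasing length, and number them $k=2,3,\dots$. If pattern $k$ has length $n$, alter the $k$th Walsh function at the points $0,1/n,\dots,(n-1)/n$ to match it. At most $k$ values change, so again $\eta(k)=k$. With $\mathcal K_T=2^{T+1}$ every pattern of length $T$ occurs, and hence

$$
|S|\le\sqrt T\hat\gamma_0,\qquad
|S^{(dw)}|\ge T^{-1/2}\sum_t|\varphi_t|\,|X_t^2-\hat\gamma_0| .
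$$

Let $e_t$ be iid with $P(e_t=0)=3/4$ and $P(e_t=1)=P(e_t=-1)=1/8$. Put $X_t=e_t$ for $t\le T/2$ and $X_t=2e_t$ afterwards, so that $H_1$ holds. Then

$$
\frac1T\sum_t|X_t^2-\hat\gamma_0|=\frac2T\sum_t(\hat\gamma_0-X_t^2)_+\ge(3/2+o_p(1))\hat\gamma_0 .
$$

The law of large numbers over blocks gives $|S^{(dw)}|\ge(\tfrac32\sqrt{2/\pi}+o_p(1))\sqrt T\hat\gamma_0$. Since $\tfrac32\sqrt{2/\pi}>1$, the power tends to zero.

## 6. Conclusion

The validity of the test follows from one Gaussian approximation for weighted autocovariances. Allowing arbitrary weights is what shortens the proof, since the statistic, its conditional covariances and its bootstrap replicates then all have the same form. We have not sought sharp rates, and we do not treat local alternatives.

## Appendix: Proofs

Apart from textbook facts, we use two inequalities. The first is McLeish (1975, Lemma 2.1). Under Assumption 1.a, if $U$ is a function of $(X_t)_{t\ge j+u}$, then

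$$
\|E_jU-EU\|_q\le6\,\alpha(u)^{1/(2q)}\|U\|_{2q}\qquad(q\ge1). \tag{A.1}
$$

The second is also known (cf. Pinelis, 1994; Rio, 2009). For martingale differences $d_j\in\mathbb R^D$ and $q\ge4$,

$$
\Big\|\sum_jd_j\Big\|_q^2\le4q(q+\ln D)\sum_j\|d_j\|_q^2. \tag{A.2}
$$

Here is a proof. Put $r=q+\ln D$, so that $|x|\le|x|_r\le e|x|$. The second derivative of $|x|_r^q$ in direction $y$ is at most $qr|x|_r^{q-2}|y|_r^2$. Let $A=\|\,|\sum_jd_j|_r\|_q$. Expand to second order at each partial sum. The linear term has mean zero. By the inequalities of Hölder and Jensen, the remainder has mean at most $\frac12qrA^{q-2}e^2\|d_j\|_q^2$. Summing over $j$ bounds $A^q$ and gives (A.2).

### Proof of Lemma 3.1

Put $P_j=E_j-E_{j-1}$. Call a series $X^\circ$ *decoupled at $j$* if it equals $X$ up to time $j$, while $(X^\circ_t)_{t>j}$ is independent of $\mathcal F_j$ and has the law of $(X_t)_{t>j}$. When a weighted sum is evaluated at another series, its centering constants are kept. We first prove three facts under each dependence condition.

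- **(F1)** Let $U$ and $V$ be products of at most three observations each. If all times in $V$ exceed all times in $U$ by at least $u>0$, then $|\operatorname{Cov}(U,V)|\le\tau(u)$.
- **(F2)** $\|E_0W\|_4\prec T^{-\iota}$, and $\|P_jW\|_4\prec T^{-1/2}$ for $1\le j\le T$.
- **(F3)** $\|C_j-\operatorname{Cov}(W^\circ\mid\mathcal F_j)\|_1\prec T^{-\iota}$, where $W^\circ$ is some weighted sum with nonrandom weights bounded by one, evaluated at a series decoupled at $j$.

Part (ii) follows at once from (F2) and (A.2), so we may use it in proving (F3). We also use

$$
\|\operatorname{Cov}(U\mid\mathcal F_j)-\operatorname{Cov}(V\mid\mathcal F_j)\|_1\le4\|U-V\|_2(\|U\|_2+\|V\|_2). \tag{A.3}
$$

**Step 1 (physical dependence).** If $U'$ is $U$ recomputed after resampling $\epsilon_j$, then $P_jU=E_j[U-U']$. For a product $U$ as in (F1), telescoping and Hölder's inequality give $\|P_jU\|_2\le K\sum_t\tau(t-j)$, summed over the times $t\ge j$ in $U$. Now $\operatorname{Cov}(U,V)=\sum_{j\in\mathbb Z}E[P_jU\,P_jV]$. We have $\sum_j\|P_jU\|_2\le K$, and $\|P_jV\|_2\le K\tau(u)$ whenever $P_jU\ne0$. This proves (F1).

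Let $X'$ be any series with the same marginal distributions as $X$, and put $L=\max_t(|X_t|\vee|X_t'|)$. Simultaneously for all lags and weights,

$$
|W-W'|\le(1+2L)T^{-1/2}\sum_t|X_t-X_t'| .
$$

Since $\|L\|_8\prec1$ by (1.1),

$$
\|W-W'\|_4\prec T^{-1/2}\sum_{t=1}^T\|X_t-X_t'\|_8. \tag{A.4}
$$

If only $\epsilon_j$ is resampled, the sum is bounded. Thus $\|P_jW\|_4\prec T^{-1/2}$.

Next define $X_t^\circ$, for $t>j$, by resampling all $\epsilon_i$ with $i\le j$. This gives a series decoupled at $j$. Revealing $\epsilon_j,\epsilon_{j-1},\dots$ in turn writes $X_t-E[X_t\mid\epsilon_{j+1},\dots,\epsilon_t]$ as the sum of the martingale differences

$$
E[X_t-X_t'(m)\mid\epsilon_{t-m},\dots,\epsilon_t],\qquad m\ge t-j.
$$

By (A.2) its $\mathcal L_8$ norm is at most $K(t-j)^{-1/2-\iota}$. The variable $X_t^\circ$ lies at the same distance from the same conditional mean. So (A.4) gives $\|W-W^\circ\|_4\prec T^{-\iota}$. For $j=0$ we have $E_0W^\circ=0$, which completes (F2). Then (A.3) gives (F3).

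**Step 2 (mixing).** Fact (F1) follows from (A.1). Call a variable *negligible* if each of its $\mathcal L_q$ norms decays faster than every power of $T$. Let $m=\lceil(\ln T)^{2/\theta}\rceil$, so that $m\prec1$ and $\alpha(m)$ is negligible.

We claim that $E_jY_{t,h}$ is negligible when $t+h\ge j+2m$, reading $*$ as $0$. If $h\le m$, this is (A.1). If $h>m$, put $i=t+h-m\ge j\vee t$. Then $E_i[X_tX_{t+h}]=X_tE_iX_{t+h}$ is negligible by (A.1), and the claim follows.

Moreover, $P_jY_{t,h}=0$ when $t+h<j$. Each entry of $P_jW$ thus has at most $2m$ terms that are not negligible. So (1.1) gives $\|P_jW\|_4\prec T^{-1/2}$. Since $E_0W=0$, (F2) holds.

For (F3), set to zero the weights of all terms that contain an observation dated in $(j,j+m]$. There are at most $2m$ of these in each entry. By (1.1) and (A.3), $C_j$ changes by $\prec T^{-1/2}$ in $\mathcal L_1$.

After this deletion, each entry of $W$ and $WW^\top$ is a sum of $O(T^2)$ monomials with bounded coefficients. Each monomial has the form $UV$, with $U$ measurable for $\mathcal F_j$ and $V$ a function of $(X_t)_{t>j+m}$. Decoupling at $j$ changes its conditional mean from $UE_jV$ to $UEV$. The difference is negligible by (A.1), which proves (F3).

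**Step 3 (part (i)).** Let $s=t+u$ with $u>0$; the case $u=0$ follows from Assumption 1.b. If $h=*$ or $h\le u/2$, apply (F1) with gap $u/2$. Otherwise use $EX_t=0$ to write

$$
E[Y_{t,h}Y_{s,\tilde h}]=\operatorname{Cov}(X_t,\,X_{t+h}Y_{s,\tilde h}),
$$

and again apply (F1) with gap $u/2$.

**Step 4 (part (iii)).** By (F3) it suffices to treat $W^\circ$. Let $h=h(a)$. Apart from an $\mathcal F_j$-measurable term,

$$
\sqrt T\,W_a^\circ=\sum_{t>j}w_{t,a}Y^\circ_{t,h}+\sum_{t\le j<t+h\le T}w_{t,a}X_tX^\circ_{t+h},
$$

where the second sum is absent if $h=*$. The variables marked $\circ$ on the right are independent of $\mathcal F_j$. With $\tilde h=h(\tilde a)$, the $(a,\tilde a)$ entry of $\operatorname{Cov}(W^\circ\mid\mathcal F_j)$ therefore equals

$$
\text{constant}+\frac1T\sum_{t\le j}c_tX_t+\frac1T\sum_{t,s\le j}c_{t,s}X_tX_s .
$$

The coefficients are nonrandom, and part (i) gives $|c_t|\le K$ and $|c_{t,s}|\le\tau(t+h-s-\tilde h)$. Subtract the mean and group the double sum by $u=s-t$. The result has the form

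$$
T^{-1/2}\Big\{K\,W^{(a,\tilde a)}+\sum_{|u|<T}\tau(h-\tilde h-u)\,W^{(a,\tilde a,u)}\Big\}.
$$

Here the $W^{(\cdots)}$ are the entries of one weighted sum, of dimension at most $2TD^2$ and with weights bounded by one. Its norm is $\prec1$ by part (ii). Since $\tau$ is summable, the centered matrix has $\mathcal L_1$ norm $\prec T^{-1/2}$. ∎

### Proof of Lemma 3.2

Discard entries of $G$ with zero variance. Passing to the entrywise minimum and maximum of $y$ and $\tilde y$, we may assume $\delta=\tilde y-y\ge0$. Put $\sigma_a^2=EG_a^2$, $N_a=G_a/\sigma_a$ and $u_a=y_a/\sigma_a$. Let $A_a$ be the event that $a$ is the first index maximizing $N_a-u_a$. The probabilities $p_a=P(A_a)$ sum to one.

Regress the other $N_{\tilde a}$ on $N_a$. The slopes are at most one and the residuals are independent of $N_a$. Hence $q_a(v)=P(A_a\mid N_a=v)$ is nondecreasing. With $\phi$ and $\bar\Phi$ the standard normal density and upper tail, this gives $q_a(v)\bar\Phi(v)\le p_a$.

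For $v\ge0$ we have $\phi(v)\le(1+v)\bar\Phi(v)$ and $\bar\Phi(v)\le e^{-v^2/2}$. As $q_a\le q_a^{1-1/r}$, it follows that

$$
q_a(v)\phi(v)\le p_a^{1-1/r}(1+v)e^{-v^2/(2r)}\le\frac{2r}{v}\,p_a^{1-1/r}.
$$

If $G\le\tilde y$ holds and $G\le y$ fails, the maximizing index satisfies $u_a<N_a\le u_a+\delta_a/\sigma_a$. Since $\sigma_au_a\ge z_0$, the probability of this is at most

$$
\sum_a\int_{u_a}^{u_a+\delta_a/\sigma_a}q_a(v)\phi(v)\,dv
\le\frac{2r}{z_0}\sum_a\delta_ap_a^{1-1/r}\le\frac{2r}{z_0}|\delta|_r ,
$$

by Hölder's inequality. ∎

### Proof of Lemma 3.3

**Step 1 (test function).** Let $\beta=T^\varepsilon$ with $0<\varepsilon<\min(\iota/12,c/2)$. Let $y_1,\dots,y_{2D}$ be the numbers $\beta\{\pm(x_a+\mu_a)-z\}$, and put

$$
f_z(x)=\pi_0=\Big(1+\sum_ie^{y_i}\Big)^{-1},\qquad\pi_i=e^{y_i}\pi_0 .
$$

The $\pi_l$ sum to one, and $\partial\pi_l/\partial y_i=\pi_l\{I(i=l)-\pi_i\}$. By the product rule, the absolute values of the partial derivatives of $f_z$ of order $k\le3$ sum to at most $2^kk!\,\beta^k$. Moreover, with $\delta=\beta^{-1}\ln(2DT)$,

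$$
I(|x+\mu|\le z-\delta)-1/T\le f_z(x)\le I(|x+\mu|\le z+\delta)+1/T. \tag{A.5}
$$

**Step 2 (replacement).** First let the weights be nonrandom and bounded by one. Put $n=\lceil T^{\iota/2}\rceil$ and $t_l=\lfloor lT/n\rfloor$. Write $W$ as the sum of the martingale differences

$$
V_0=E_0W,\qquad V_l=E_{t_l}W-E_{t_{l-1}}W\quad(1\le l\le n).
$$

For $l\ge1$ we have $E_{t_{l-1}}[V_lV_l^\top]=C_{t_{l-1}}-E_{t_{l-1}}C_{t_l}$. Lemma 3.1 therefore gives

$$
\|V_l\|_4\prec n^{-1/2}\quad(l\ge0),\qquad
\big\|E_{t_{l-1}}[V_lV_l^\top]-E[V_lV_l^\top]\big\|_1\prec T^{-\iota}\quad(l\ge1).
$$

Take $N_l\sim N(0,E[V_lV_l^\top])$, independent of each other and of $\mathcal F_T$. By (1.1), $\|N_l\|_4\prec n^{-1/2}$.

Put $A_l=\sum_{i<l}V_i+\sum_{i>l}N_i$, and expand $Ef_z(A_l+V_l)-Ef_z(A_l+N_l)$ about $A_l$. The linear terms vanish. The quadratic terms differ by $\prec\beta^2T^{-\iota}$, and agree for $l=0$. The remainders are $\prec\beta^3n^{-3/2}$. Summing over $l$,

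$$
\Big|Ef_z(W)-Ef_z\Big(\sum_lN_l\Big)\Big|\prec\beta^3(nT^{-\iota}+n^{-1/2})\prec\beta^3T^{-\iota/4}.
$$

The Gaussian vector $\sum_lN_l$ has covariance $\operatorname{Cov}(W)$. Replacing it by $G$ costs at most $K\beta^2|\operatorname{Cov}(W)-\operatorname{Cov}(G)|$. To see this, write both as sums of $m$ iid Gaussian vectors, repeat the expansion, and let $m\to\infty$.

For random weights, condition on $w$ and rescale by $1\vee|w|$. This multiplies the first error by $(1\vee|w|)^3$, whose mean is $\prec1$. Hence

$$
\sup_z|Ef_z(W)-Ef_z(G)|\prec\beta^3T^{-\iota/4}+\beta^2T^{-c},
$$

and the left side tends to zero.

**Step 3 (removing the smoothing).** We have $P(|R|>\delta)\to0$. By (A.5), uniformly in $z$,

$$
P(|G+\mu|\le z-3\delta)-o(1)\le P(|W+\mu+R|\le z)\le P(|G+\mu|\le z+3\delta)+o(1).
$$

Fix $z_0>0$ and take $T$ large. For $z\ge2z_0$, apply Lemma 3.2 to $(G,-G)$, with thresholds $(z-\mu,z+\mu)$. Taking $r=1+\ln(2D)$ shows that moving $z$ by $3\delta$ changes the probability by $O(\delta\ln T/z_0)=o(1)$. The same lemma shows that removing $\mu$ changes it by at most $4\inf_rr|\mu|_r/z_0$.

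For $z<2z_0$, all these Gaussian probabilities are at most $P(|G_1|\le3z_0)\le Kz_0$. Letting $T\to\infty$ and then $z_0\to0$ proves both claims. ∎

### Proof of Theorem 3.4

The first claim is Lemma 3.3 with $W=\mathcal Z$. Under $H_0$, Lemma 3.1(i) gives $|\gamma_h|\le\tau(h)$. Thus $S=\mathcal Z+\mu+R$, where

$$
\mu(h,k)=\gamma_h\nu_k,\qquad|\mu|_r\le K|\nu|_r,\qquad
|R|\le\max_hh|\gamma_h|/\sqrt T\le K/\sqrt T .
$$

Lemma 3.3 and Assumption 1.d give the claim for $|S|$. Finally, $\gamma_0>0$ by Assumption 1.c, $\hat\gamma_0-\gamma_0=O_p(T^{-1/2})$, and $\|S\|_4\prec1$. So $(\gamma_0/\hat\gamma_0-1)S$ can be included in $R$. ∎

### Proof of Theorem 4.1

**Claim (a).** Stack two replicates, and write $(S^{(1)},S^{(2)})=W+R$. Here $W$ is the weighted sum with weights $\varphi_t^{(i)}B_k(t)$, and $R$ has entries

$$
(\gamma_h-\hat\gamma_h)\,T^{-1/2}\sum_{t\le T-h}\varphi_t^{(i)}B_k(t).
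$$

By (1.1), $\|w\|_4\prec1$. Since $\hat\gamma_h-\gamma_h=T^{-1}\sum_tY_{t,h}-h\gamma_h/T$, Lemma 3.1 gives $\|\max_h|\hat\gamma_h-\gamma_h|\|_4\prec T^{-1/2}$. The other factor is normal with variance at most $b_T$. Hence $\|R\|_1\prec\sqrt{b_T/T}$.

Each entry of $\operatorname{Cov}(W\mid w)$ is a quadratic form in the multipliers,

$$
Q=\sum_{l,m}A_{lm}\xi_l^{(i)}\xi_m^{(j)},\qquad
A_{lm}=\frac1T\sum_{t\in\mathfrak B_l,\ s\in\mathfrak B_m}B_k(t)B_{\tilde k}(s)E[Y_{t,h}Y_{s,\tilde h}] .
$$

Its mean is $I(i=j)\sum_lA_{ll}$, while $\sum_{l,m}A_{lm}$ is the corresponding entry of $\Sigma$. At most $T\min(1,u/b_T)$ pairs $(t,t+u)$ lie in different blocks. Lemma 3.1(i) thus gives

$$
\sum_{l\ne m}|A_{lm}|\le2\sum_{u\ge1}\min(1,u/b_T)\tau(u)\le Kb_T^{-\iota},\qquad
\sum_{l,m}A_{lm}^2\le|A|\sum_{l,m}|A_{lm}|\le\frac{Kb_T}T .
$$

Diagonalizing the form and applying (A.2) yields $\|Q-EQ\|_q\le K_q\sqrt{b_T/T}$ for every $q$. By (1.1),

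$$
\|\operatorname{Cov}(W\mid w)-\operatorname{diag}(\Sigma,\Sigma)\|_1\prec b_T^{-\iota}+\sqrt{b_T/T}.
$$

Apply Lemma 3.3 to one replicate and to the pair. Uniformly in $z$,

$$
P(|S^{(1)}|\le z)=F_T(z)+o(1),\qquad
P(|S^{(1)}|\le z,\ |S^{(2)}|\le z)=F_T(z)^2+o(1).
$$

Put $\hat F(z)=M^{-1}\sum_iI(|S^{(i)}|\le z)$. Expanding the square gives

$$
\sup_zE\big[\{\hat F(z)-F_T(z)\}^2\big]\le1/M+o(1)\to0. \tag{A.6}
$$

By Assumption 1.c, $F_T$ is continuous for large $T$. For small $\varepsilon>0$, choose $z_\pm$ with $F_T(z_\pm)=1-\alpha\pm\varepsilon$. By (A.6), $\hat F(z_-)<1-\alpha<\hat F(z_+)$ with probability approaching one. On that event the test rejects if $|S|>z_+$, and does not reject if $|S|\le z_-$. Theorem 3.4 now gives $|P(\hat p<\alpha)-\alpha|\le\varepsilon+o(1)$.

**Claim (b).** At the index $(h,k)$ supplied by $H_1$, we eventually have $|ES(h,k)|\ge2c\sqrt T$. Also $\operatorname{Var}S(h,k)\le K$ by Lemma 3.1(i). Hence $P(|S|\ge c\sqrt T)\to1$.

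Given the data, each entry of $S^{(1)}$ is centered normal. By the Cauchy–Schwarz inequality, its variance is at most

$$
\frac{b_T}T\sum_{t\le T-h}(X_tX_{t+h}-\hat\gamma_h)^2\le\frac{4b_T}T\sum_{t=1}^TX_t^4 .
$$

The Gaussian maximal inequality gives $E|S^{(1)}|\le K\sqrt{b_T\ln(2T\mathcal K_T)}=o(\sqrt T)$. Therefore $E\hat p=P(|S^{(1)}|\ge|S|)\to0$, and $P(\hat p<\alpha)\to1$. ∎
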